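\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Borel ideals and the single chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Francisco, Mermin,
and Schweig that the Betti numbers of $\Borel(x_1\cdots x_n)$ count pointed
pseudo-triangulations of the single chain. A pointed pseudo-triangulation is
determined by its out-degrees and the neighbors of the tip, and these data,
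without any translation, index a basis of the minimal free resolution. The
same argument identifies the multigraded Betti numbers.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Borel ideals are a meeting place for commutative algebra and enumerative
combinatorics. Their minimal free resolutions are known from the work of
Eliahou and Kervaire \cite{EK}, so finding their Betti numbers is a counting
problem, and the answers are often familiar from other subjects. A striking
instance is due to Francisco, Mermin, and Schweig \cite[Theorem 7.6]{FMS}. Let
$a(\ell,i)$ count the pointed pseudo-triangulations of a single chain with
$\ell$ interior points in which exactly $i$ of these points are joined to the
tip. (We recall the terminology in Section~\ref{s:prelim}.) They prove that
\[
a(\ell,i)=b_{\ell-i}(\Borel(x_1\cdots x_{\ell+1})).
\]

The original proof extracts a recursion for the Betti numbers from the
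Eliahou--Kervaire resolution and matches it with a recursion for $a(\ell,i)$
quoted from Aichholzer, Orden, Santos, and Speckmann \cite[Theorem 14]{AOSS}.
The study of the single chain in \cite{AOSS} is built around a comparison with
triangulations of a convex polygon \cite[Theorem 6]{AOSS}, whose indirect
proof fills a section of that paper. Francisco, Mermin, and Schweig later found
a bijective proof \cite{FMS2}, which passes from Eliahou--Kervaire symbols to
pointed pseudo-triangulations by way of marked binary trees. Cai and Yan
\cite{CY} give many other interpretations of the same numbers, now known as
Borel's triangle.

We remove the intermediate steps by changing the basis of the resolution.
The Eliahou--Kervaire symbols arise from adding the generators of the ideal one
at a time, beginning with $x_1^n$. If we begin instead with $x_1\cdots x_n$,
we obtain symbols that record the number of edges leaving each point of the
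chain and the points not joined to the tip. A single inequality shows that a
pointed pseudo-triangulation is rebuilt greedily from this record. This
approach has two benefits. First, it needs no recursion for either array, no
trees, and no result from \cite{AOSS,EK,FMS,FMS2}; the only outside tools are
the Koszul complex and basic facts about plane graphs. Second, it shows that
the multidegree of a syzygy is visible in the corresponding picture.

Several ingredients are borrowed. Section~\ref{s:betti} applies the method of
linear quotients of Herzog and Takayama \cite{HT}, and the edge count in
Lemma~\ref{l:count} is due to Streinu \cite{St}; we include proofs of both
statements. Recovering a non-crossing graph from its degrees on one side is
also a known idea. The closest version we know is the bijection of Ceballos,
Padrol, and Sarmiento between non-crossing alternating trees and lattice paths
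\cite[Section 3.3]{CPS}.

Section~\ref{s:prelim} contains the definitions and some elementary facts. In
Section~\ref{s:betti}, we compute the Betti numbers of
$\Borel(x_1\cdots x_n)$, and in Section~\ref{s:ppt}, we construct the
bijection and deduce the theorem.

\section{Preliminaries} \label{s:prelim}

Fix an integer $\ell\ge 0$ and a field $k$. Put $n=\ell+1$ and
$S=k[x_1,\dots,x_n]$.

\subsection{Borel ideals}

A monomial ideal is \emph{Borel} if its set of monomials is closed under
replacing a factor $x_v$ by $x_u$ with $u<v$. It suffices to check this on
generators. Let $B=\Borel(x_1\cdots x_n)$ be the smallest Borel ideal
containing $x_1\cdots x_n$. We write $b_j(B)=\dim_k\Tor_j^S(B,k)$ and, for a
monomial $\mu$, we write $b_{j,\mu}(B)$ for the dimension of the component of
multidegree $\mu$.

\begin{definition} \label{d:slack}
For $d\in\mathbb{Z}^n$ and $1\le v\le n+1$, the \emph{slack} of $d$ at $v$ is
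\[
s_v(d)=\sum_{w=v}^{n}(1-d_w).
\]
Let $D$ be the set of all $d\in\mathbb{Z}_{\ge0}^n$ such that $s_1(d)=0$ and
$s_v(d)\ge0$ for every $v$. For $d\in D$, put
$F(d)=\{v:s_v(d)>0\}\subseteq\{2,\dots,n\}$. A \emph{marked generator} is a
pair $(d,M)$ with $d\in D$ and $M\subseteq F(d)$.
\end{definition}

\begin{lemma} \label{l:gens}
The ideal $B$ is generated by the monomials $x^d$ with $d\in D$.
\end{lemma}

\begin{proof}
Replacing a factor by an earlier variable preserves the degree and decreases
no slack. Thus these monomials generate a Borel ideal, and it contains
$x_1\cdots x_n$. Conversely, let $d\in D$, and write
$x^d=x_{c_1}\cdots x_{c_n}$ with $c_1\le\dots\le c_n$. Since
$s_{v+1}(d)\ge0$, at most $n-v$ factors have index greater than $v$. Hence
$c_v\le v$ for all $v$, and $x^d\in B$.
\end{proof}

\subsection{The single chain}

All graphs are drawn with straight edges on points in general position. A
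graph is \emph{pointed} if every vertex has an angle greater than $\pi$ free
of edges. A \emph{pseudo-triangle} is a simple polygon with exactly three
convex angles. A \emph{pointed pseudo-triangulation} of a point set is a
pointed graph on that set which tiles its convex hull by pseudo-triangles,
using every point. The following description is standard; see \cite{St} or
\cite[Theorem 2.7]{RSS}.

\begin{lemma}[Streinu] \label{l:count}
A graph on $N\ge3$ points is a pointed pseudo-triangulation if and only if it
is non-crossing, is pointed, and has $2N-3$ edges.
\end{lemma}

\begin{proof}
Take a non-crossing pointed graph with $e\ge1$ edges, $N'$ non-isolated
vertices, and $f$ bounded faces. Exactly $N'$ of its $2e$ angles are reflex,
and each bounded face has at least three convex angles, at the vertices of its
convex hull. By Euler's formula,
\[
2e-N'\ \ge\ 3f\ \ge\ 3(e-N'+1),
\]
so $e\le2N'-3$. For a pointed pseudo-triangulation, $N'=N$ and both
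inequalities are equalities. Conversely, suppose that $e=2N-3$. The graph is
2-connected, since otherwise it is a union of two graphs on $N_1,N_2\ge2$
points with $N_1+N_2=N+1$ and so has at most $2N-4$ edges. Thus every face is
bounded by a simple polygon. Equality in the display says that each bounded
face has exactly three convex angles and that the unbounded face has none.
\end{proof}

A \emph{single chain} $A$ consists of the vertices
$\alpha,p_1,\dots,p_\ell,\beta$ of a convex polygon, in this order, together
with an exterior point $q$, the \emph{tip}, which sees every side except
$\alpha\beta$. (When $\ell=0$, the set $A$ is a triangle.) Let $a(\ell,i)$ be
the number of pointed pseudo-triangulations of $A$ in which $q$ is adjacent to
exactly $i$ of $p_1,\dots,p_\ell$.

We relabel $\alpha,p_1,\dots,p_\ell,\beta$ as $1,2,\dots,n+1$. The edge $qv$
is the \emph{spoke} at $v$. An edge $vw$ with $v<w$ is a \emph{chord}; it
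\emph{leaves} $v$, \emph{enters} $w$, and \emph{covers} the points whose
labels are strictly between $v$ and $w$.

\begin{lemma} \label{l:rules}
A graph on $A$ is non-crossing and pointed if and only if
\begin{itemize}
\item[(a)] it has no two chords $uw$ and $vz$ with $u<v<w<z$, and
\item[(b)] no point has a spoke, an entering chord, and a leaving chord.
\end{itemize}
\end{lemma}

\begin{proof}
Seen from $q$, the points $1,\dots,n+1$ appear in order, and each spoke meets
the polygon only at its endpoint. Hence spokes cross nothing, and (a) says
that the graph is non-crossing. The tip is a vertex of the convex hull, so it
is pointed. If $v$ has no spoke, its edges lie in a convex angle of the
polygon. If $v$ has no entering chord or no leaving chord, its chords lie
strictly on one side of the line $qv$. In either case $v$ is pointed. If $v$
is adjacent to $q$, $u$, and $w$ with $u<v<w$, then the ray from $q$ through
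$v$ meets the segment $uw$ beyond $v$. Thus $v$ is interior to the triangle
$quw$ and is not pointed.
\end{proof}

\section{Betti numbers} \label{s:betti}

In this section, we show that the marked generators count the syzygies of $B$.

\begin{proposition} \label{p:betti}
The Betti number $b_{j,\mu}(B)$ is the number of marked generators $(d,M)$
with $|M|=j$ and $x^d\prod_{v\in M}x_v=\mu$.
\end{proposition}

\begin{proof}
Order $D$ by placing $d'$ before $d$ if $d'_v>d_v$ at the last index $v$ where
they differ. Fix $d\in D$, and let $J$ be generated by the $x^{d'}$ with $d'$
before $d$. We claim that
\[
(J:x^d)=(x_v:v\in F(d)).
\]
If $d'$ is before $d$ and $v$ is the last index where they differ, then
$s_v(d)>s_v(d')\ge0$. Hence $v\in F(d)$, and $x_v$ divides
$x^{d'}/\gcd(x^{d'},x^d)$. This proves one inclusion. For the other, let
$v\in F(d)$. Then $d_v+\dots+d_n<n$, so there is a largest $u<v$ with $d_u>0$.
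Put $x^{d'}=x^dx_v/x_u$. Passing from $d$ to $d'$ lowers the slack by one at
each $w$ with $u<w\le v$ and changes no other slack. For these $w$ we have
$s_w(d)=s_v(d)+v-w>0$. Thus $d'\in D$, and $d'$ is before $d$, so
$x_vx^d\in J$.

By the claim, there is an exact sequence
\[
0\longrightarrow J\longrightarrow J+(x^d)\longrightarrow Q\longrightarrow0,
\]
where $Q$ is $S/(x_v:v\in F(d))$ with its generator in multidegree $x^d$. The
Koszul complex gives $\Tor_j(Q,k)$ a basis with one element of multidegree
$x^d\prod_{v\in M}x_v$ for each $j$-element subset $M$ of $F(d)$. In
particular, $\Tor_j(Q,k)$ is concentrated in total degree $n+j$ for every $j$.
By induction along the order, so is $\Tor_j(J,k)$. The connecting maps
$\Tor_{j+1}(Q,k)\to\Tor_j(J,k)$ therefore vanish, and the multigraded Betti
numbers of $J+(x^d)$ are the sums of those of $J$ and $Q$. Adding over all
$d\in D$ finishes the proof.
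\end{proof}

\begin{example} \label{e:betti}
Let $n=3$, and call the variables $a,b,c$. The generators, in order, are
$abc$, $a^2c$, $ab^2$, $a^2b$, $a^3$, and their sets $F(d)$ are $\varnothing$,
$\{2\}$, $\{3\}$, $\{2,3\}$, $\{2,3\}$. Counting subsets gives the Betti
numbers $5,6,2$.
\end{example}

\begin{remark} \label{r:dyck}
Encode $d$ as the Dyck path with $d_v$ up-steps immediately before its
$v^{\text{th}}$ down-step. Then $s_{v+1}(d)$ is the height after that
down-step, so marked generators are the marked Dyck paths of
\cite[Theorem 2]{CY}. We will not need this description.
\end{remark}

\section{Pointed pseudo-triangulations} \label{s:ppt}

Given a graph $T$ on $A$ and $1\le v\le n$, say that the spoke at $v$ (if
present) and the chords leaving $v$ \emph{belong to} $v$. Define $d=d(T)$ and
$M=M(T)$ by
\[
d_v+1=\#\{\text{edges belonging to }v\},\qquad
M=\{v\le n: v\text{ has no spoke}\}.
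\]

\begin{proposition} \label{p:bijection}
The map $T\mapsto(d(T),M(T))$ is a bijection from the pointed
pseudo-triangulations of $A$ to the marked generators.
\end{proposition}

\begin{proof}
Every pointed pseudo-triangulation contains the spoke at $n+1$, which is an
edge of the convex hull. Start with this spoke, and draw a graph in steps
$v=n,n-1,\dots,1$, adding at step $v$ the edges that belong to $v$. The
finished graph has $1+\sum_v(d_v+1)=2n+1-s_1(d)$ edges. Since $|A|=n+2$,
Lemma~\ref{l:count} says that it is a pointed pseudo-triangulation exactly
when it is non-crossing and pointed and $s_1(d)=0$.

After step $v$, call a point $w\ge v$ \emph{open} if no chord drawn so far
covers $w$, and $w$ does not have both a spoke and a leaving chord. Let $O_v$
be the set of open points, with $O_{n+1}=\{n+1\}$. Note that $n+1$ is always
open. By Lemma~\ref{l:rules}, step $v$ keeps the graph non-crossing and
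pointed if and only if all of its chords enter points of $O_{v+1}$. Call such
a step \emph{greedy} if it draws at least one edge and its $r\ge0$ chords
enter the $r$ smallest points of $O_{v+1}$. We claim that any step whose
chords enter $O_{v+1}$ satisfies
\begin{equation} \label{eq:open}
|O_v|\le|O_{v+1}|+1-d_v,
\quad\text{with equality if and only if it is greedy.}
\end{equation}
If $r=0$, then $O_v=O_{v+1}\cup\{v\}$, while $d_v$ is $0$ or $-1$ according as
the spoke is drawn or not, so the claim holds. If $r\ge1$, the points of
$O_{v+1}$ that cease to be open are those covered by the new chord with the
largest endpoint. There are at least $r-1$ of them, and exactly $r-1$ if and
only if the step is greedy. Now either $v$ has no spoke, so that $v$ is open
and $d_v=r-1$, or $v$ has a spoke, so that $v$ is not open and $d_v=r$. Both
cases give \eqref{eq:open}.

Let $T$ be a pointed pseudo-triangulation. Summing \eqref{eq:open} over all
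steps gives $1\le|O_1|\le1+s_1(d)=1$. Hence every step is greedy, and so
\begin{equation} \label{eq:slack}
d_v\ge0\quad\text{and}\quad|O_v|=1+s_v(d)\qquad\text{for all }v.
\end{equation}
Since $O_v$ contains $n+1$, we have $s_v(d)\ge0$. If $v\in M$, then $O_v$ also
contains $v$, so $s_v(d)>0$. Thus $(d,M)$ is a marked generator. It determines
$T$, because step $v$ must be the following.
\begin{itemize}
\item If $v\notin M$, join $v$ to $q$ and to the $d_v$ smallest points of
$O_{v+1}$.
\item If $v\in M$, join $v$ to the $d_v+1$ smallest points of $O_{v+1}$.
\end{itemize}

Conversely, follow these rules for an arbitrary marked generator $(d,M)$. The
steps before step $v$ are greedy, so \eqref{eq:open} gives
$|O_{v+1}|=1+s_{v+1}(d)=d_v+s_v(d)$. This is at least $d_v$, and at least
$d_v+1$ if $v\in M$, so there are enough open points to carry out step $v$.
The resulting graph is non-crossing and pointed with $s_1(d)=0$. It is
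therefore a pointed pseudo-triangulation, and it maps to $(d,M)$.
\end{proof}

\begin{example} \label{e:ppt}
Let $n=3$, $d=(2,1,0)$, and $M=\{3\}$. Step 3 draws the chord $34$, leaving
$O_3=\{3,4\}$. Step 2 draws $q2$ and $23$, leaving $O_2=\{3,4\}$. Step 1 draws
$q1$, $13$, and $14$. The result is shown in Figure~\ref{f:ppt}.
\end{example}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (v1) at (0,0);
\coordinate (v2) at (1.3,1.0);
\coordinate (v3) at (2.7,1.0);
\coordinate (v4) at (4,0);
\coordinate (q) at (2,3.4);
\draw (q)--(v1) (q)--(v2) (q)--(v4);
\draw[very thick] (v2)--(v3)--(v4)--(v1)--(v3);
\foreach \p in {v1,v2,v3,v4,q} \fill (\p) circle (2pt);
\node[left] at (v1) {$1$};
\node[left] at (v2) {$2$};
\node[above] at (v3) {$3$};
\node[right] at (v4) {$4$};
\node[above] at (q) {$q$};
\end{tikzpicture}
\caption{The pointed pseudo-triangulation corresponding to a first syzygy of
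$\Borel(abc)$ in multidegree $a^2bc$. Chords are bold.}
\label{f:ppt}
\end{figure}

Define the \emph{weight} of a graph on $A$ to be the product, over all of its
chords $vw$ with $v<w$, of the variables $x_v$. We can now prove the theorem
of Francisco, Mermin, and Schweig, together with its multigraded form.

\begin{theorem} \label{t:main}
For all $\ell\ge0$ and all $i$,
\[
a(\ell,i)=b_{\ell-i}(\Borel(x_1\cdots x_{\ell+1})).
\]
More precisely, $b_{\ell-i,\mu}(\Borel(x_1\cdots x_{\ell+1}))$ is the number
of pointed pseudo-triangulations of weight $\mu$ in which $q$ is adjacent to
exactly $i$ of $p_1,\dots,p_\ell$.
\end{theorem}

\begin{proof}
Let $T$ correspond to $(d,M)$ under Proposition~\ref{p:bijection}. The points
$p_1,\dots,p_\ell$ have labels $2,\dots,n$, so $q$ is adjacent to exactly
$\ell-|M|$ of them. The number of chords leaving $v$ is $d_v+1$ if $v\in M$
and $d_v$ otherwise, so $T$ has weight $x^d\prod_{v\in M}x_v$. The second
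statement now follows from Proposition~\ref{p:betti}, and summing over $\mu$
gives the first.
\end{proof}

Theorem~\ref{t:main} describes the multigraded free modules in the resolution
of $B$, but not the maps between them. This leaves a natural question.

\begin{question} \label{q:differential}
Can the differential of the minimal free resolution of $B$ be written in terms
of flips that exchange a chord for a spoke?
\end{question}

\end{document}
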